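\documentclass[leqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\OO{\mathcal O}\def\DD{\mathcal D}\def\CC{\mathcal C}\def\HH{\mathcal H}
\def\MM{\mathcal M}\def\BB{\mathcal B}\def\TT{\mathcal T}\def\QQ{\mathcal Q}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[The optimal Bogomolov-Gieseker inequality for projective spaces]{The optimal generalized Bogomolov-Gieseker inequality for projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macr\`i bounded the third Chern character of tilt-semistable complexes on $\P^3$. We determine the best such bound that holds on projective spaces of all dimensions. It is strictly stronger than Macr\`i's outside a discrete family of lines in the parameter plane. For $\P^3$ we prove a further bound, and we show that it is exact on a region of positive density.
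\end{abstract}

\maketitle

\section{Introduction}

Bayer, Macr\`i and Toda \cite{BMT} conjectured that a tilt-semistable object $E$ of tilt-slope $\nu_{\alpha,\beta}(E)=0$ on a polarized threefold satisfies
\begin{equation}\label{eq:BMT}
\ch_3^\beta(E)\le\frac{\alpha^2}{6}\ch_1^\beta(E).
\end{equation}
The first complete case was $\P^3$, due to Macr\`i \cite{Mac}. It was followed, among others, by the quadric \cite{Sch14}, abelian threefolds \cite{MP,BMS}, and Fano threefolds of Picard rank one \cite{Li19}, while the conjecture fails in general \cite{Sch17}. After Li's construction of stability conditions on all projective manifolds \cite{Li26}, inequalities at large volume on arbitrary threefolds appeared in \cite{CF,OAI}. Li, Liu, Perry and Zhao \cite{LLPZ} proved \eqref{eq:BMT} up to an error term in every dimension $\ge3$.

These results enlarge the class of varieties, with the constant $\alpha^2/6$ or a weaker one. In this paper we lower the constant. More precisely, we find the optimal form of \eqref{eq:BMT} valid on all the spaces $\P^N$, $N\geq3$.

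We regard Chern characters as elements of $\R[h]/(h^4)$, where $h$ is the hyperplane class, and we call an object \emph{$(\alpha,\beta)$-(semi)stable} if it is $\nu_{\alpha,\beta}$-(semi)stable of tilt-slope zero. We set
\[
s=\beta-\alpha,\qquad t=\beta+\alpha,\qquad q_x=\tfrac12(x-s)(x-t).
\]
For $x=n+\theta$, with $n\in\Z$ and $\theta\in[0,1]$, and for $j\in\Z$, let
\[
\delta(x)=\theta(1-\theta),\qquad
\Gamma(x)=\frac{e^{nh}}{1-\theta+\theta e^{-h}},\qquad
w_j=q_{j+1}e^{jh}-q_je^{(j+1)h}.
\]
Let $\sigma<\beta<\tau$ be the solutions of
\[
(x-\beta)^2=\alpha^2+\delta(x)
\]
closest to $\beta$ on each side. We say that $(\alpha,\beta)$ is \emph{special} if $\tau-\sigma<2$ and the open interval $(s,t)$ contains two integers $j,j+1$. Let $K_{\alpha,\beta}$ be the convex cone generated by
\[
\Gamma(\tau),\qquad-\Gamma(\sigma),\qquad-h^3,\qquad\text{and, in the special case, }w_j.
\]

\begin{Thm}\label{thm:main}
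Let $\alpha>0$ and $\beta\in\R$.

\textup{(a)} For every $N\ge3$, every $(\alpha,\beta)$-semistable object $E\in\Db(\P^N)$ has $\ch(E)\in K_{\alpha,\beta}$.

\textup{(b)} This is optimal. Each of the above generators is a limit of positive multiples of $\ch(E_i)$, where $E_i\in\Db(\P^{N_i})$ is $(\alpha_i,\beta_i)$-semistable and $(\alpha_i,\beta_i)\to(\alpha,\beta)$.
\end{Thm}

To compare with \eqref{eq:BMT}, put $S_j=(j-s)(j+1-s)$, $T_j=(j-t)(j+1-t)$, and
\[
\epsilon(x)=\frac{\delta(x)}3\left(1+\frac{\theta-\frac12}{x-\beta}\right),\qquad
\epsilon_j=\frac{S_jT_j}{3(S_j+T_j)}.
\]

\begin{Cor}\label{cor:main}
Let $\epsilon$ be the minimum of $\epsilon(\sigma)$, $\epsilon(\tau)$ and, in the special case, $\epsilon_j$. Every $(\alpha,\beta)$-semistable object $E$ on $\P^N$, $N\ge3$, satisfies
\[
\ch_3^\beta(E)\le\left(\frac{\alpha^2}{6}-\epsilon\right)\ch_1^\beta(E),
\]
and the constant is optimal in the sense of Theorem \ref{thm:main}\textup{(b)}. We have $\epsilon\ge0$, with equality if and only if $\beta-\alpha$ or $\beta+\alpha$ is an integer.
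\end{Cor}

For $N=3$ more is true. Call $j\in\Z$ \emph{admissible} if neither $s$ nor $t$ lies in $(j,j+1)$, and let $L_{\alpha,\beta}$ be the convex cone generated by $-h^3$ and the $w_j$ with $j$ admissible. We write $\|x\|$ for the distance from $x$ to $\Z$.

\begin{Thm}\label{thm:P3}
\textup{(a)} Assume that $[s,t]$ contains at least two integers, as happens for $\alpha\ge1$. Then every $(\alpha,\beta)$-semistable object $E$ on $\P^3$ has $\ch(E)\in L_{\alpha,\beta}$.

\textup{(b)} Fix $c>0$. Let $\alpha,\beta$ be rational, with $\alpha$ large in terms of $c$, and with
\[
\tfrac{\sqrt3-1}{2}+c\ \le\ \|s\|,\|t\|\ \le\ \tfrac12-c.
\]
Then the closed cone generated by the Chern characters of $(\alpha,\beta)$-semistable objects on $\P^3$ is spanned by $-h^3$, $w_i$ and $w_{i'}$, where $i$ and $i'$ are the admissible indices minimizing $T_i$ and $S_{i'}$.
\end{Thm}

For instance, at $(\alpha,\beta)=(\sqrt2,0)$ Macr\`i's constant is $1/3$, the optimal constant for all projective spaces is $1/4$, and the optimal constant for $\P^3$ is $1/6$ (Example \ref{ex}). We do not determine the exact cone for a fixed $N$ at all parameters.

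The main new ingredient is Proposition \ref{prop:key}. Projecting $\P^N$ from a general point turns a tilt-semistable object into a complex on $\P^{N-1}$ whose second Chern character records $\ch_3(E)$, and whose tilt-slopes we can control. This is in the spirit of the constructions for products in \cite{AP,Liu}. It gives the optimal bound when $(s,t)$ contains no integer. We then reduce to this case by the method of \cite{Mac,BMS}, with the curve $\Gamma$ in place of the twisted cubic $e^{xh}$. Optimality comes from the twists of the bundles $\Omega^p_{\P^N}$, whose normalized Chern characters approach $\Gamma$ as $N\to\infty$. Two auxiliary bounds for $\ch_2$, Lemmas \ref{lem:bog} and \ref{lem:tent}, follow from known methods, and we claim no novelty for them.

\subsection*{Notation}
We work over $\mathbb C$, and functors are derived. On a smooth polarized variety $(Y,H)$ of dimension $d\ge2$, we write $\ch_i$ for the number $H^{d-i}\ch_i/H^d$. We set $\ch^\beta=e^{-\beta H}\ch$, $\mu=\ch_1/\ch_0$, $\Delta=\ch_1^2-2\ch_0\ch_2$, and
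\[
q=\ch_2^\beta-\frac{\alpha^2}{2}\ch_0,\qquad \eta=1-e^{-h}.
\]
Thus $q(e^{xh})=q_x$ and $\Gamma(n+\theta)=e^{nh}/(1-\theta\eta)$. Slope-semistable sheaves are torsion-free, and the \emph{slopes} of a sheaf are those of its Harder-Narasimhan factors.

\section{Tilt stability}

In this section we collect the facts on tilt stability that we need, on a smooth polarized variety $Y$ of dimension at least two.

\subsection{Standard facts}
The heart $\Coh^\beta(Y)$ is generated by the sheaves with all slopes $>\beta$ and the shifts $F[1]$ of the sheaves with all slopes $\le\beta$. On it, $\nu=\nu_{\alpha,\beta}=q/\ch_1^\beta$, with value $+\infty$ if $\ch_1^\beta=0$. In the latter case $q\ge0$, with equality only for sheaves supported in codimension $\ge3$. An object $E$ is $\nu$-(semi)stable if $\nu(F)<(\le)\,\nu(E/F)$ for all $0\ne F\subsetneq E$. We use the following results of \cite{BMT} and \cite[Lemma 2.7, Section 3, Appendix B]{BMS}; see also \cite[Section 2.2]{LLPZ} for arbitrary dimension.

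\begin{enumerate}
\item[(T1)] Harder-Narasimhan filtrations exist, and so do Jordan-H\"older filtrations in finite slope. Semistable objects have $\Delta\ge0$. The objects $\OO(j)$, $j>\beta$, and $\OO(j)[1]$, $j<\beta$, are stable.
\item[(T2)] In finite slope, stability is open and semistability is closed in $(\alpha,\beta)$. Walls are locally finite. When an object ceases to be semistable across a wall, it is destabilized by a subobject having the same slope on the wall.
\item[(T3)] For an $(\alpha,\beta)$-semistable $E$, the conditions $q(E)=0$, $\ch_1^\beta(E)>0$ define a curve $\CC_E$, parametrized by $\alpha>0$, with $d\beta/d\alpha=-\alpha\ch_0/\ch_1^\beta$. Along it, the interval $(s,t)$ grows with $\alpha$. If $E$ is stable on an arc of $\CC_E$ and strictly semistable at an endpoint, its stable factors there have smaller $\Delta$.
\item[(T4)] A slope-stable sheaf $E$ is stable on $\CC_E$ for $\alpha\gg0$. An object $E$ of positive rank which is semistable on $\CC_E$ for all $\alpha\gg0$ is a slope-semistable sheaf.
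\end{enumerate}

By the classical Bogomolov inequality, a nonzero sheaf with all slopes in $(s,t)$ has $q<0$.

\begin{Lem}\label{lem:slopes}
\textup{(a)} Let $x<\beta<y$, and assume that $q<0$ on all slope-semistable sheaves with slope in $(x,y)$. If $E$ is $(\alpha,\beta)$-semistable, then $\HH^0(E)$ has slopes $\ge y$ and $\HH^{-1}(E)$ has slopes $\le x$. In particular, $\ch_1^z(E)\ge0$ for $z\in[x,y]$.

\textup{(b)} Let $M$ be a slope-semistable vector bundle with $q(M)=0$. Assume that $q\le0$ on all slope-semistable sheaves with slope in the closed interval between $\beta$ and $\mu(M)$. Then $M$ or $M[1]$ is $(\alpha,\beta)$-semistable.
\end{Lem}

\begin{proof}
(a) The last Harder-Narasimhan factor of $\HH^0(E)$ is a quotient of $E$, and the shift of the first factor of $\HH^{-1}(E)$ is a subobject. So both sheaves have $q\ge0$.

(b) If $\mu(M)>\beta$, a subobject of $M$ is a torsion-free sheaf with slopes in $(\beta,\mu(M)]$, so it has $\nu\le0$. If $\mu(M)<\beta$, a quotient of $M[1]$ is the shift of a sheaf with slopes in $[\mu(M),\beta]$. Hence subobjects have $q\le0$. None has infinite slope, as $\Hom(F,M[1])=0$ for $F$ supported in codimension $\ge3$.
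\end{proof}

\subsection{Twists and cyclic covers}
Fix $(\alpha,\beta)$, and let $\HH^i_\beta$ denote cohomology with respect to $\Coh^\beta$. Let $\DD^{>}$ (resp.\ $\DD^{\ge}$) consist of the objects with $\HH^i_\beta=0$ for $i>0$, and such that all Harder-Narasimhan factors of $\HH^0_\beta$ have $\nu>0$ (resp.\ $\nu\ge0$). Define $\DD^{<}$ and $\DD^{\le}$ likewise, with $\HH^i_\beta=0$ for $i<0$. In each of the pairs $(\DD^>,\DD^\le)$ and $(\DD^\ge,\DD^<)$, the two categories are each other's orthogonals.

The next lemma is the Bayer property of \cite{Li25,Li26}, in the setting of tilt stability.

\begin{Lem}\label{lem:twist}
We have $\DD^\ge\otimes\OO(1)\subset\DD^>$ and $\DD^\le\otimes\OO(-1)\subset\DD^<$.
\end{Lem}

\begin{proof}
For $\gamma\in(s,t)$, the function $q/\ch_1^\gamma$ is a tilt-slope on $\Coh^\gamma$, up to an additive constant. Let $\TT^\gamma\subset\Coh^\gamma$ be the torsion class of objects all of whose quotients have $q\ge0$. We claim that $\TT^\gamma$ and the $\Coh^\gamma[i]$, $i>0$, generate $\DD^\ge$ under extensions, for every $\gamma$.

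Take $\gamma<\gamma'$ in $(s,t)$. Let $\BB=\Coh^\gamma\cap\Coh^{\gamma'}$, and let $\MM$ consist of the sheaves with slopes in $(\gamma,\gamma']$. Then $(\BB,\MM)$ is a torsion pair in $\Coh^\gamma$, $(\MM[1],\BB)$ is a torsion pair in $\Coh^{\gamma'}$, and $q<0$ on nonzero objects of $\MM$. Given a quotient of $F\in\BB$ in either heart, these torsion pairs let us modify it, without increasing $q$, so that both kernel and quotient lie in $\BB$. Hence $\TT^\gamma\cap\BB=\TT^{\gamma'}\cap\BB$. It follows that $\TT^\gamma\subset\BB$ and $\TT^{\gamma'}=\langle\MM[1],\TT^\gamma\rangle$, which proves the claim.

Now let $(\alpha',\beta')$ satisfy $s<s'<t<t'$. Then $q-q'=(\beta'-\beta)\ch_1^\gamma$ for some $\gamma\in(s',t)$. By the claim, $\DD'^{\ge}\subset\DD^\ge$, and even $\DD'^{\ge}\subset\DD^>$ if $\gamma=\beta$. We can pass from $(s,t)$ to $(s+1,t+1)$ in finitely many such steps, the first with $\gamma=\beta$. This gives the first inclusion, and the second follows by taking orthogonals.
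\end{proof}

The proof of the following lemma adapts the inducing technique of \cite{Pol}, as used in \cite{Li26}.

\begin{Lem}\label{lem:cover}
Let $Y\subset\P^N$ be a smooth hypersurface $x_N^d=g(x_0,\dots,x_{N-1})$, and let $f\colon Y\to\P^{N-1}$ be the projection. Then $f^*\DD^>\subset\DD^>$ and $f^*\DD^<\subset\DD^<$.
\end{Lem}

\begin{proof}
The functor $f^*$ preserves slope-semistability, so it is exact and faithful on $\Coh^\beta$, and it preserves $\nu$. Hence, if $f^*G$ lies in $\DD^\le$ or in $\DD^\ge$, then so does $G$.

The scheme $Y\times_{\P^{N-1}}Y$ is a union of $d$ sections in the total space of $\OO_Y(1)$, namely the graphs of the covering transformations $\zeta_0,\dots,\zeta_{d-1}$. Thus $f^*f_*F$ is an iterated extension of the objects $\zeta_i^*F(-i)$. By Lemma \ref{lem:twist}, $f_*\DD^\le\subset\DD^\le$. In the same way, the left adjoint $F\mapsto f_*(F(d-1))$ of $f^*$ preserves $\DD^\ge$. We conclude by adjunction.
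\end{proof}

\section{Projection from a point}

In this section we prove the basic estimate for $\ch_3$. For $v\in\R[h]/(h^4)$, put
\[
\partial v=\frac{v-\ch_0(v)}{\eta}\in\R[h]/(h^3).
\]

\begin{Prop}\label{prop:key}
Let $E$ be $(\alpha,\beta)$-semistable on $\P^N$, $N\ge3$. If $s<1$ and $t>0$, then $q(\partial\ch(E))\le0$.
\end{Prop}

Choose a point $p=[0:\dots:0:1]$ near which the cohomology sheaves of $E$ are locally free, and let $U=\P^N\setminus\{p\}$. Let $X$ be the blow-up at $p$, with exceptional divisor $D$ and projection $\pi\colon X\to\P^{N-1}$. We still write $E$ for its pull-back to $X$.

\begin{Lem}\label{lem:cone}
Let $G\in\Db(\P^{N-1})$. If $G\in\DD^>$, then $\Hom_U(\pi^*G,E)=0$. If $G\in\DD^<$, then $\Hom_U(E,\pi^*G)=0$.
\end{Lem}

\begin{proof}
Since $N\ge3$, the numbers $\ch_0,\ch_1,\ch_2$ and the heart $\Coh^\beta$ make sense on $U$. Restriction to $U$ is a t-exact Verdier quotient, so each subobject of $E|_U$ extends to a subobject of $E$. On $U$, the functor $\pi^*$ preserves slope-semistability, as one sees by restricting to a general hyperplane. So it is t-exact, and we may assume $G\in\Coh^\beta$.

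Consider a morphism as in the statement, with image $I\in\Coh^\beta(U)$. By \cite[Theorem 5.2]{Lan}, a slope-stable sheaf stays slope-stable on every smooth hypersurface of sufficiently large degree on which it stays torsion-free. The hypersurfaces $c\,x_N^d=g(x_0,\dots,x_{N-1})$ form a linear system without base points. Hence, for $d\gg0$ and a general member $Y\subset U$, the kernel, image and cokernel of our morphism all restrict to objects of $\Coh^\beta(Y)$.

In the first case, if $I\ne0$, then $\nu(I|_Y)=\nu(I)\le0$. But $I|_Y$ is a quotient of $f^*G$, contradicting Lemma \ref{lem:cover}. In the second case, $q(I|_Y)\ge0$ and $I|_Y\subset f^*G$, so $I|_Y=0$ by Lemma \ref{lem:cover}. Then $I$ is a sheaf of finite length. For $x\in U$ we have $\Hom(\OO_x,\pi^*G)=\Hom(\OO_{\pi(x)},G[-1])=0$, and so $I=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $A=\pi_*(E(-D))$. Then $\ch(A)=\partial\ch(E)$ modulo $h^3$. Indeed, it suffices to check this for $\OO(l)$, $l\ge0$, where $A=\OO(1)\oplus\dots\oplus\OO(l)$. We will show that
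\begin{equation}\label{eq:A}
A\in\DD^\le\qquad\text{and}\qquad A[1]\in\DD^\ge.
\end{equation}
This gives $q(A)=q(\HH^0_\beta(A))-q(\HH^1_\beta(A))\le0$, as required.

Note that $E|_D$ is a sum of copies of $\OO$ and $\OO[1]$, that $\OO(D)|_D=\OO(-1)$, and that $\Hom_U(F,F')=\varinjlim_n\Hom_X(F,F'(nD))$.

Let $G\in\DD^>$. For $n\ge0$ we have $\OO(-n)\in\DD^\le$, because $t>0$. Hence $\Hom(G,E(nD)|_D[-1])=0$, and the map
\[
\Hom(\pi^*G,E((n-1)D))\to\Hom(\pi^*G,E(nD))
\]
is injective. So $\Hom(G,A)=\Hom(\pi^*G,E(-D))$ embeds in $\Hom_U(\pi^*G,E)=0$. This is the first half of \eqref{eq:A}.

Let $G\in\DD^<$, so that $G'=G(-1)\in\DD^<$ by Lemma \ref{lem:twist}. Since $\omega_\pi=\pi^*\OO(-1)\otimes\OO(-2D)$, Grothendieck duality gives
\[
\Hom(A[1],G)=\Hom(E,\pi^*G'(-D)).
\]
For $n\ge0$, the kernel of $\Hom(E,\pi^*G'((n-1)D))\to\Hom(E,\pi^*G'(nD))$ is a quotient of $\Hom(E|_D\otimes\OO(n+1)[1],G)$. This group vanishes, since $s<1$ implies $\OO(n+1)[1]\in\DD^\ge$. So $\Hom(A[1],G)$ embeds in $\Hom_U(E,\pi^*G')=0$, which is the second half of \eqref{eq:A}.
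\end{proof}

\section{The reduction argument}

In this section we deduce Theorem \ref{thm:main}(a) from Proposition \ref{prop:key}.

\subsection{The second Chern character}
The following bound uses the method of \cite{Hir} and \cite[Section 3]{Lan}.

\begin{Lem}\label{lem:bog}
A slope-semistable sheaf $M$ of rank $r$ and slope $\mu$ on $\P^N$ satisfies $\Delta(M)\ge\frac{N+1}{N-1}\,r^2\delta(\mu)$.
\end{Lem}

\begin{proof}
Pull $M$ back to the variety of pointed lines, with hyperplane class $H$ and Pl\"ucker class $L$. Take the Harder-Narasimhan filtration along the lines. Its factors $M_i$ are torsion-free, and restrict to $\OO(a_i)^{r_i}$ on a general line, with $a_1>a_2>\cdots$. Write $c_1(M_i)=r_i(a_iH+b_iL)$, and put $\kappa=\frac{N-1}{N}$.

A subsheaf of rank $\rho$ and determinant $dH-eL$ gives a nonzero map
\[
\OO_{\P^N}(d)\to(\textstyle\bigwedge^\rho M)^{\vee\vee}\otimes\Sym^e(\Omega(2)).
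\]
The target is slope-semistable, so $d\le\rho\mu+\kappa e$. Thus the numbers $r_i(a_i-\mu+\kappa b_i)$ have nonpositive partial sums, and total sum zero. Summation by parts gives $V+\kappa\sum r_ia_ib_i\le0$, where $V=\sum r_i(a_i-\mu)^2$.

On the ruled surface over a general pencil of lines, $H^2=HL=1$ and $L^2=0$. Each $M_i$ satisfies the Bogomolov inequality there, being semistable on the general fibre. Hence
\[
2\ch_2(M)\le\sum r_i(a_i^2+2a_ib_i)\le r\mu^2+V-\frac{2V}{\kappa}=r\mu^2-\frac{N+1}{N-1}V.
\]
Finally, $V\ge r\delta(\mu)$, because the $a_i$ are integers.
\end{proof}

\subsection{Variation of the cone}\label{subsec:var}
Expanding the definition of $\Gamma$, we find
\begin{equation}\label{eq:Gamma}
\Gamma(x)=e^{xh}\Bigl(1-\frac{\delta(x)}2h^2+\frac{\delta(x)(1-2\theta)}6h^3\Bigr),\qquad
2q(\Gamma(x))=(x-\beta)^2-\alpha^2-\delta(x).
\end{equation}
So $(\sigma,\tau)$ is the connected component of $\{q\circ\Gamma<0\}$ containing $\beta$. From now on we write
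\[
\tau=n+\theta,\qquad\sigma=m+\theta',\qquad\text{with }n=\lceil t\rceil-1,\quad m=\lfloor s\rfloor.
\]
Then $\theta\in(0,1]$, $\theta'\in[0,1)$, and $k=n-m$ is the number of integers in $(s,t)$. We take derivatives of $\Gamma$ at $\tau$ and $\sigma$ inside $[n,n+1]$ and $[m,m+1]$. On these intervals $q\circ\Gamma$ is a strictly convex quadratic function, so
\begin{equation}\label{eq:transversal}
q(\Gamma'(\sigma))<0<q(\Gamma'(\tau)).
\end{equation}
Explicitly, $\theta$ is the larger root of $z^2+(n-\beta-\frac12)z+q_n$, and $\theta'$ is the smaller root of $z^2+(m-\beta-\frac12)z+q_m$. It follows that $\sigma$ and $\tau$ are continuous at every point with $k\ge1$ or $\alpha\ge\frac12$.

Each class $v$ with $q(v)=0$ has a unique expression
\begin{equation}\label{eq:ab}
v=a\,\Gamma(\tau)-b\,\Gamma(\sigma)+ch^3.
\end{equation}
By Lemmas \ref{lem:bog} and \ref{lem:slopes}(a), $(\alpha,\beta)$-semistable objects have $a,b\ge0$.

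If $(\alpha,\beta)$ is not special, we put $\lambda(v)=c$. The special case is $k=2$, $\theta<\theta'$. There we write $e^{-nh}v=\sum m_i\eta^i$ and put
\[
\lambda(v)=m_3-\min(\theta m_2,\theta'm_2).
\]
For $k=2$, the values of $(m_2,m_3)$ on $\Gamma(\tau)$, $\Gamma(\sigma)$ and $w_{n-1}$ are, respectively,
\begin{equation}\label{eq:k2}
\theta^2\cdot(1,\theta),\qquad(1-\theta')^2\cdot(1,\theta'),\qquad(0,0).
\end{equation}
Hence, in all cases,
\[
K_{\alpha,\beta}=\{v:\ q(v)=0,\ a\ge0,\ b\ge0,\ \lambda(v)\le0\},
\]
and in the special case $w_{n-1}$ spans an extremal ray. By \eqref{eq:k2} again, for $a,b\geq0$ the two definitions of $\lambda$ agree in the limiting cases $\theta=\theta'$, $\theta=0$ and $\theta'=1$. So $\lambda$ is continuous wherever $k\ge1$ or $\alpha\ge\frac12$.

\begin{Lem}\label{lem:small}
Assume $n=0$, and let $E$ be $(\alpha,\beta)$-semistable. If $k=0$, then $\lambda(E)\le0$. If $k=1$, then $\lambda(E)\le-bq_0$. Moreover, $k=1$ always implies $\theta'<\theta$.
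\end{Lem}

\begin{proof}
Proposition \ref{prop:key} applies in both cases. We have $q(\partial h^3)=1$, and $\partial\Gamma(x)=x\Gamma(x)$ for $x\in[0,1]$. For $k=0$ this gives $q(\partial\ch(E))=\lambda(E)$. For $k=1$ we have
\[
-\partial\Gamma(\sigma)=(1-\theta')\Gamma(\theta')=1-\theta'\Gamma(\sigma).
\]
Thus $q(\partial\ch(E))=\lambda(E)+bq_0$. Also $(1-\theta')q(\Gamma(\theta'))=q_0<0$, and so $\theta'<\theta$.
\end{proof}

\begin{Lem}\label{lem:monotone}
Along an arc of $\CC_E$ on which $k\ge1$ and $a,b\ge0$, the functions $\tau$, $-\sigma$ and $-\lambda(E)$ are nondecreasing in $\alpha$.
\end{Lem}

\begin{proof}
These functions are continuous and locally semialgebraic, so it suffices to differentiate at a general point. We denote $d/d\alpha$ by a dot. For fixed $x\in[\sigma,\tau]$, (T3) gives
\[
\dot q(\Gamma(x))=-\alpha\,\ch_1^x(E)/\ch_1^\beta(E)\le0.
\]
By \eqref{eq:transversal}, $\dot\sigma\le0\le\dot\tau$. In the special case, $\dot\lambda\le0$ now follows from the definition.

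Otherwise, we differentiate \eqref{eq:ab} and take determinants in the basis $1,h,h^2,h^3$:
\[
\dot\lambda\,\det\bigl(\Gamma(\sigma),\Gamma'(\sigma),\Gamma(\tau),h^3\bigr)
=-a\,\dot\tau\,\det\bigl(\Gamma(\sigma),\Gamma'(\sigma),\Gamma(\tau),\Gamma'(\tau)\bigr).
\]
The first determinant is $-(\tau-\sigma)\,q(\Gamma'(\sigma))>0$. It remains to show that the second one, call it $W$, is nonnegative.

We have $\Gamma(\tau)\wedge\Gamma'(\tau)=u\wedge u\eta$, with $u=e^{nh}/(1-\theta\eta)^2$, and similarly at $\sigma$. Therefore $W=R_2^2-R_1R_3$, where
\[
\sum_iR_i\eta^i=\frac{(1-\theta'\eta)^2}{(1-\eta)^k(1-\theta\eta)^2}=\exp\sum_{i\geq 1}\frac{p_i}{i}\eta^i,\qquad p_i=k+2\theta^i-2\theta'^i.
\]
That is, $12W=p_1^4-(4p_1p_3-3p_2^2)$. Now $p_i=i\int_0^1x^{i-1}\rho\,dx$ for the function
\[
\rho=k+2\cdot\mathbf 1_{[0,\theta]}-2\cdot\mathbf 1_{[0,\theta']}.
\]
We have $\rho\ge1$. This is clear for $k\ge3$, while for $k=1,2$ we know that $\theta'\le\theta$. Hence $p_1\ge1$, and
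\[
4p_1p_3-3p_2^2\le12p_1\int_0^1\bigl(x-\tfrac12\bigr)^2\rho\,dx\le12p_1\Bigl(\frac1{12}+\frac{p_1-1}{4}\Bigr)=p_1(3p_1-2).
\]
So $12W\ge p_1(p_1-1)^2(p_1+2)\ge0$.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
Suppose that the statement fails on $\P^N$. Since $K_{\alpha,\beta}$ is convex, it fails for a stable object. Among all stable counterexamples, for all parameters, choose $E$ with the integer $\Delta(E)$ minimal. Then $\lambda(E)>0$, and $k\ge1$ by Lemma \ref{lem:small}.

We move along $\CC_E$, decreasing $\alpha$, for as long as $k\ge1$. While $E$ is semistable, $\lambda(E)$ does not decrease, by Lemma \ref{lem:monotone}. If $E$ became strictly semistable, one of its stable factors would be a counterexample with smaller $\Delta$. So $E$ is stable on the whole arc, and $\lambda(E)$ is bounded below by a positive constant.

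Near the end of the arc, $k$ equals $1$ or $2$. If $k=1$, we twist so that $n=0$. Then $q_0\to0$, while $b=\ch_1^\tau(E)/(\tau-\sigma)$ stays bounded because $\tau-\sigma>1$. This contradicts Lemma \ref{lem:small}. If $k=2$, the arc ends at a point with $(s,t)=(n-1,n)$. There $E$ is semistable, $\lambda$ is continuous and $k=0$, which again contradicts Lemma \ref{lem:small}.
\end{proof}

\section{Optimality}

In this section we prove Theorem \ref{thm:main}(b) and Corollary \ref{cor:main}.

A complex $\OO(-1)^{d_1}\to\OO^{d_0}$, placed in degrees $-1,0$, with $d_0,d_1>0$, is \emph{Kronecker-semistable} if every subcomplex $\OO(-1)^{e_1}\to\OO^{e_0}$ formed by direct summands has $e_1d_0\le e_0d_1$. For the next lemma on $\P^3$, compare \cite{Sch20}.

\begin{Lem}\label{lem:Kronecker}
A Kronecker-semistable complex $E$ is semistable on $\CC_E$ for $\alpha$ slightly larger than $\frac12$.
\end{Lem}

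\begin{proof}
At $\alpha=\frac12$ we have $(s,t)=(-1,0)$, and $E$ is semistable, being an extension of $\OO(-1)^{d_1}[1]$ by $\OO^{d_0}$. Let $F\subset E$ be a subobject with $\nu(F)=0$ at this point. Put $F_0=F\cap\OO^{d_0}$ and $F_1=F/F_0\subset\OO(-1)^{d_1}[1]$. Both have $q=0$.

The sheaf $F_0$ has slopes in $(\beta,0]$, so all its slopes are $0$. Hence $\ch(F_0)\equiv e_0$ modulo $h^3$, where $e_0$ is its rank, and $F_0$ maps into a direct summand of $\OO^{d_0}$ of rank at most $e_0$.

Similarly, the quotient $\OO(-1)^{d_1}[1]/F_1$ is the shift of a sheaf with slopes in $[-1,\beta]$, so all these slopes are $-1$. Thus $\ch_1^{-1}(F_1)=0$. By Lemma \ref{lem:slopes}(a), $\HH^0(F_1)$ is torsion and $\HH^{-1}(F_1)$ is zero or a saturated subsheaf of $\OO(-1)^{d_1}$ of slope $-1$. So it is a summand $\OO(-1)^{e_1}$, and $\ch(F_1)\equiv-e_1e^{-h}$ modulo $h^3$.

On this summand the differential factors through $F_0$, so $e_1d_0\le e_0d_1$. For $\alpha>\frac12$ we have $d_0q_0=d_1q_{-1}<0$ on $\CC_E$. Hence $q(F)=e_0q_0-e_1q_{-1}\le0$ there, and we conclude by (T2).
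\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
Let $\QQ=T_{\P^N}(-1)$. The Euler sequence gives
\[
\frac{\ch(\bigwedge^j\QQ)}{\binom Nj}=\sum_{i=0}^3\frac{j(j-1)\cdots(j-i+1)}{N(N-1)\cdots(N-i+1)}\,\eta^i.
\]
Let $M_N=(\bigwedge^j\QQ)(n)$, with $j/N\to\theta$ as $N\to\infty$. This bundle is slope-semistable, it gives equality in Lemma \ref{lem:bog}, and its normalized Chern character tends to $\Gamma(\tau)$. Put
\[
g_N(x)=(x-\beta)^2-\tfrac{N+1}{N-1}\,\delta(x),\qquad\alpha_N^2=g_N(\mu(M_N)).
\]
Then $\alpha_N\to\alpha$, and $M_N$ has tilt-slope zero at $(\alpha_N,\beta)$.

Let $x_0=\max(\beta,n)$, so that $x_0<t$. For large $N$, we have $g_N\le(x_0-\beta)^2<\alpha_N^2$ on $[\beta,x_0]$. Since $g_N$ is convex on $[x_0,\mu(M_N)]$, we get $g_N\le\alpha_N^2$ on $[\beta,\mu(M_N)]$. By Lemmas \ref{lem:bog} and \ref{lem:slopes}(b), $M_N$ is $(\alpha_N,\beta)$-semistable. The symmetric argument, with shifts of bundles, gives $-\Gamma(\sigma)$.

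If $Z$ has codimension three, then $M_N\otimes\mathcal I_Z$ is a subobject of $M_N$ of the same tilt-slope, so it is semistable. Letting $\deg Z\to\infty$ gives $-h^3$.

Finally, let $(\alpha,\beta)$ be special, with $n=0$. This is an open condition, so we may assume that $\alpha,\beta$ are rational. Then $w_{-1}$ is a positive multiple of the class of a complex $E=[\OO(-1)^{d_1}\to\OO^{d_0}]$. For $N$ large we can take linearly independent entries, and then $E$ is Kronecker-semistable.

Consider the arc of $\CC_E$ with parameter in $(\frac12,\alpha]$. On it $k=2$, and $a,b>0$ by \eqref{eq:k2}. By Lemma \ref{lem:monotone}, all its points are special. Hence $\ch(E)$ spans an extremal ray of $K$ along the arc. Wherever $E$ is semistable, its stable factors therefore have classes proportional to $\ch(E)$, and so $E$ remains semistable nearby. By Lemma \ref{lem:Kronecker} and (T2), $E$ is semistable on the whole arc.
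\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A direct computation gives
\begin{equation}\label{eq:w}
w_j=\frac{S_je^{th}-T_je^{sh}}{4\alpha}-\frac{S_jT_j}{12}h^3.
\end{equation}
By \eqref{eq:Gamma} and \eqref{eq:w}, the ratio $\ch_3^\beta/\ch_1^\beta$ equals $\frac{\alpha^2}6-\epsilon(x)$ on $\Gamma(x)$ for $x=\sigma,\tau$, and $\frac{\alpha^2}6-\epsilon_j$ on $w_j$. So the inequality and its optimality follow from Theorem \ref{thm:main}. In the special case $\epsilon_j>0$. For $x=\sigma,\tau$ we have
\[
\epsilon(x)=\frac{\delta(x)\,q(\Gamma'(x))}{3(x-\beta)}.
\]
By \eqref{eq:transversal}, this is nonnegative, and it vanishes exactly when $x\in\Z$. Finally, $\tau\in\Z$ if and only if $t\in\Z$, and similarly for $\sigma$ and $s$.
\end{proof}

\section{The case of the three-dimensional projective space}

In this section we prove Theorem \ref{thm:P3}. Let $r_j$ be the linear form with $r_j(e^{xh})=\frac12(x-j)(x-j-1)$. It is the form $q$ for $(s,t)=(j,j+1)$.

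\begin{Lem}\label{lem:chi}
Let $E$ be $(\alpha,\beta)$-stable on $\P^3$, and let $l\in\Z$. Then $\chi(E(-l))\le0$ if $t<l<s+4$. If $\Delta(E)>0$, this also holds for $t\le l\le s+4$.
\end{Lem}

\begin{proof}
By Serre duality, the even cohomology groups of $E(-l)$ are $\Hom(\OO(l),E)$ and $\Hom(E,\OO(l-4)[1])^\vee$. They vanish by stability. In the boundary cases, we use that a nonzero map between stable objects of the same finite slope forces them to have the same class modulo $h^3$.
\end{proof}

The next proof follows Li's argument by minimal discriminant \cite{Li19}; see \cite{Kos} for a related bound.

\begin{Lem}\label{lem:tent}
A slope-semistable sheaf on $\P^3$ with slope $\mu\in[n,n+1]$ has $r_{n-1}\le0$ or $r_{n+1}\le0$. Equivalently, $\Delta\ge\ch_0^2\,\|\mu\|(1+\|\mu\|)$.
\end{Lem}

\begin{proof}
We may assume $n=0$ and $0<\mu<1$. Call a class \emph{bad} if $\ch_0>0$, $0<\mu<1$, $r_{-1}>0$ and $r_1>0$. Bad classes form a convex cone, which contains $e^{xh}$ for $0<x<1$. If the lemma fails, there is a bad slope-stable sheaf. By (T4), there are then bad objects which are $(\alpha,\beta)$-stable with $t>0$. Choose such an $E$ with $\Delta(E)$ minimal.

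At a point of $\CC_E$ with $t>0$ where $E$ is semistable, we have $t\le\mu(E)<1$. Modulo $h^3$, some stable factor lies in the cone spanned by $e^{th}$ and $\ch(E)$, so it is bad. By minimality, $E$ is stable at all points of $\CC_E$ with $t>0$. Thus $E$ is a slope-semistable sheaf.

Let $M$ be the double dual of a slope-stable factor of $E$ with maximal $\ch_2/\ch_0$. Both $M$ and $M^\vee(1)$ are bad and slope-stable, with $\Delta\le\Delta(E)$. So they too are stable on their curves wherever $t>0$. These curves contain points with $-1<s$ and $0<t<1$: indeed, if $t$ reaches $0$, then $s=2\ch_2/\ch_1>-1$ there. Lemma \ref{lem:chi} gives
\[
\chi(M(-l))\le0,\qquad\chi(M^\vee(1-l))\le0\qquad(l=2,3).
\]
As $M$ is reflexive, Serre duality gives $\chi(M^\vee(1-l))\ge-\chi(M(l-5))$. Hence $\chi(M(-2))=\chi(M(-3))=0$. Taking the difference, $r_0(M)=0$, which contradicts $\Delta(M)\ge0$.
\end{proof}

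\begin{Lem}\label{lem:base}
Theorem \ref{thm:P3}\textup{(a)} holds if $(s,t)$ contains at most one integer.
\end{Lem}

\begin{proof}
We may assume that $E$ is stable. If $t\in\Z$, then $w_t$ is a positive multiple of $e^{th}$. If $s\in\Z$, then $w_{s-1}$ is a positive multiple of $-e^{sh}$. So Theorem \ref{thm:main}(a) settles the case $s,t\in\Z$, and also the case $\Delta(E)=0$. Up to a twist, two cases remain.

Suppose that $t=1$ and $-1<s<0$, and let $x=\mu(w_{-2})\in(-1,s)$. Then
\[
q-r_{-2}=-(\beta+\tfrac32)\ch_1^x,\qquad q-r_0=(\tfrac12-\beta)\ch_1^1.
\]
By Lemma \ref{lem:tent}, $q<0$ on slope-semistable sheaves with slope in $(x,s]$, hence on those with slope in $(x,1)$. Lemma \ref{lem:slopes}(a) gives $\ch(E)=ae^h+bw_{-2}+ch^3$ with $a,b\ge0$. By Lemma \ref{lem:chi}, $a+c=\chi(E(-1))\le0$, so $c\le0$.

If $s=-1$ and $0<t<1$, we get symmetrically $\ch(E)=aw_1-be^{-h}+ch^3$ with $a,b\ge0$, and $b+c=\chi(E(-3))\le0$.
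\end{proof}

\begin{Lem}\label{lem:up}
Suppose that $v=\ch(E)$ lies in $L_{\alpha,\beta}$ at a point of $\CC_E$ where $[s,t]$ contains at least two integers. Then the same holds at all points of $\CC_E$ with larger $\alpha$.
\end{Lem}

\begin{proof}
Every element of $L_{\alpha,\beta}$ is a nonnegative combination of $-h^3$ and at most two classes $w_i,w_j$. By \eqref{eq:w}, all generators lie in the cone spanned by $e^{th},-e^{sh},-h^3$, and the ray of $w_j$ tends to that of $-h^3$ as $|j|\to\infty$. Thus the condition $v\in L_{\alpha,\beta}$ passes to increasing limits of $\alpha$. It suffices to show that it survives a small increase of $\alpha$. Let $q'$ be the new form, and let $V_i=\langle e^{ih},e^{(i+1)h}\rangle$.

Write $v=P+P'-ch^3$, where $c\ge0$ and $P\in V_i$, $P'\in V_j$ are nonnegative multiples of generators. We can choose $i,j$ so that they stay admissible as the interval grows: for $e^{th}$ use the index $t-1$, and for $-e^{sh}$ the index $s$. If $v+c'h^3$ lies in a single such $V_i$ for some $c'\ge0$, we are done. Otherwise, $P$ and $P'$ are independent modulo $h^3$. We order them so that, modulo $h^3$, the rays of $e^{th},P,v,P',-e^{sh}$ occur in this order.

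We have $q'(e^{th})\le0\le q'(-e^{sh})$ and $q'(v)=0$, so $q'(P)<0$. Similarly, $r_j(e^{th})\ge0\ge r_j(-e^{sh})$ and $r_j(P')=0$, so $r_j(w_i)>0$. Let
\[
z=r_j(e^{(i+1)h})\,e^{ih}-r_j(e^{ih})\,e^{(i+1)h}\in V_i.
\]
Then $q(z)=-r_j(w_i)<0$. By \eqref{eq:w} for the interval $(j,j+1)$, we have $z=z'-\kappa h^3$ with $z'\in V_j$ and $\kappa\ge0$. The number $u=q'(P)/q'(z)$ is small and positive, and
\[
v=(P-uz)+(P'+uz')-(c+u\kappa)h^3.
\]
The first two terms are annihilated by $q'$, so they are positive multiples of the new $w_i$ and $w_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P3}]
(a) Take a stable counterexample $E$ with minimal $\Delta$. Decrease $\alpha$ along $\CC_E$ until $(s,t)$ contains at most one integer. By Lemma \ref{lem:up}, $\ch(E)$ stays outside $L_{\alpha,\beta}$. By minimality, $E$ stays stable. This contradicts Lemma \ref{lem:base}.

(b) By \eqref{eq:w}, in a suitable basis of $\ker q$ the class $-h^3$ is $(0,0,1)$, and $w_j$ is a positive multiple of $(1/T_j,1/S_j,1)$. The plane through $w_i$ and $w_{i'}$ has equation $z=Ax+By$, with $A=T_i+O(\alpha^{-2})$ and $B=S_{i'}+O(\alpha^{-2})$. For any other admissible $j$, the ratios $T_i/T_j$ and $S_{i'}/S_j$ are at most a constant $<1$ depending only on $c$, and one of them is $O(\alpha^{-2})$. So, for large $\alpha$, the cone $L_{\alpha,\beta}$ lies on the same side of this plane as $-h^3$.

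The slopes of $w_i$ and $w_{i'}$ are $t+O(\alpha^{-1})$ and $s+O(\alpha^{-1})$, and both classes give equality in Lemma \ref{lem:tent}. The function $(x-\beta)^2-\|x\|(1+\|x\|)$ is strictly monotone on each side of $\beta$ for $|x-\beta|\ge1$. So it is $<\alpha^2$ between these two slopes. By (a) and Lemmas \ref{lem:tent} and \ref{lem:slopes}(a), all semistable classes lie in the cone spanned by $w_i,w_{i'},-h^3$.

For the converse, by Lemma \ref{lem:slopes}(b), it suffices to realize multiples of $w_i$ and $-w_{i'}$ by slope-semistable vector bundles. Tensoring with ideals of points then gives $-h^3$ in the limit. Up to twists and duals, we need a slope-semistable bundle $E=[\OO(-1)^{d_1}\to\OO^{d_0}]$ of any given rational slope $\mu\in(\frac{\sqrt3-1}2,\frac12)$.

Here $2-\sqrt3<d_1/d_0<\frac13$, so $d_0^2+d_1^2<4d_0d_1$, and the general such complex is Kronecker-semistable \cite{Dre}. After scaling so that $d_0-d_1\ge3$, it is a vector bundle. On $\CC_E$, for $\alpha>\frac12$, we have $\beta<-\frac12$, $t>0$, and $q-r_{-1}=-(\beta+\frac12)\ch_1^\mu$. By Lemma \ref{lem:tent}, $q<0$ on slope-semistable sheaves with slope in $(s,\mu)$.

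Wherever $E$ is semistable, its stable factors thus have $\ch_1^\mu\ge0$, hence $\ch_1^\mu=0$. So they are proportional to $E$ modulo $h^3$, and $E$ remains semistable nearby. By Lemma \ref{lem:Kronecker} and (T2), $E$ is semistable for all $\alpha>\frac12$. By (T4), it is slope-semistable.
\end{proof}

\begin{Ex}\label{ex}
Let $(\alpha,\beta)=(\sqrt2,0)$, where \eqref{eq:BMT} reads $\ch_3\le\frac13\ch_1$. Here $\tau=-\sigma=\frac32$, and Corollary \ref{cor:main} gives $\ch_3\le\frac14\ch_1$ on every $\P^N$. The smallest $\epsilon_j$ with $j$ admissible is $\epsilon_0=\frac16$, so Theorem \ref{thm:P3}(a) gives $\ch_3\le\frac16\ch_1$ on $\P^3$. Equality holds for $\mathcal I_\ell(2)$, where $\ell$ is a line; this sheaf is $(\sqrt2,0)$-semistable by \cite[Section 4]{Mac}.
\end{Ex}

\end{document}
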